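\documentclass{amsart}

\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\scP}{\mathscr{P}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}

\title[Torsion Cycles on $BPGL_n$ from a Cyclic Product]{Torsion Cycles on $BPGL_n$ from the Cyclic Product of Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an odd prime $p$ dividing $n$, Gu found nonzero $p$-torsion classes $y_{p,k}$ of degree $2(p^{k+1}+1)$ in the integral cohomology of $BPGL_n$, and lifted them to $p$-torsion classes in the Chow ring when $p^2\nmid n$.

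We give a short proof of this theorem that needs neither motivic cohomology nor the computation of the Chow ring of $BPGL_p$. The lifts are pushed forward from the $p$-fold cyclic product of $\mathbb{P}^{n-1}$, by one argument for all $k$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SecIntro}
For a linear algebraic group $G$ over $\C$, write $A^*_G$ for the Chow ring of $\B G$, as defined by Totaro \cite{Tot}, and $H^*_G$ for the integral singular cohomology ring of $\B G$. A cohomology class is \emph{algebraic} if it lies in the image of the cycle class map
\[\cl: A^i_G\rightarrow H^{2i}_G.\]

For $G=PGL_n$ these rings are only partly known. Vezzosi \cite{Ve} studied the case $n=3$, and Vistoli \cite{Vi} the case where $n$ is an odd prime. For arbitrary $n$, a source of torsion classes is the map
\[\chi:\B PGL_n\rightarrow K(\Z,3)\]
that classifies the central extension $GL_n\to PGL_n$. Let $x_1\in H^3_{PGL_n}$ be the class it represents. For an odd prime $p$ and $k\geq0$, Gu \cite{GuT} considers
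\begin{equation}\label{eq:y}
y_{p,k}=B\scP^{p^k}\cdots\scP^p\scP^1(\bar{x}_1)\in H^{2(p^{k+1}+1)}_{PGL_n}.
\end{equation}
Here the bar is reduction modulo $p$, the $\scP^j$ are the Steenrod reduced powers, and $B$ is the Bockstein homomorphism from mod $p$ to integral cohomology. By construction $py_{p,k}=0$ and $y_{p,k}\in\operatorname{Im}\chi^*$. Our purpose is to give a simpler proof of the main theorem of \cite{GuT}.

\begin{theorem}[Gu, Theorem 1.1, \cite{GuT}]\label{thm:main}
Let $p$ be an odd prime dividing $n$, and let $k\geq0$.
\begin{enumerate}
\item The $p$-torsion class $y_{p,k}\in H^{2(p^{k+1}+1)}_{PGL_n}$ is nonzero.
\item If $p^2\nmid n$, then $y_{p,k}=\cl(\rho_{p,k})$ for some $\rho_{p,k}\in A^{p^{k+1}+1}_{PGL_n}$ with $p\rho_{p,k}=0$.
\end{enumerate}
\end{theorem}

The difficulty is in part (2), of which we know two earlier proofs. The one in \cite{GuT} starts from Vistoli's description of $A^*_{PGL_p}$. It obtains $\rho_{p,0}$ through a double coset computation in the normalizer of a maximal torus, a stratification of the adjoint representation and a calculation of $H^*_{PGL_n}$ in low degrees. The other $\rho_{p,k}$ then come from Voevodsky's motivic reduced powers \cite{Vo}. Gu's later proof \cite{GuD} lifts $x_1$ to motivic cohomology by the Beilinson--Lichtenbaum theorem and applies the motivic version of \eqref{eq:y}. This is quick to state and also covers the case $p^2\mid n$. However, it rests on the Merkurjev--Suslin theorem \cite{MS}, on the construction of the motivic operations, and on their compatibility with complex realization. Tanania \cite{Ta} extended the motivic approach to other base fields.

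The proof below uses only the formal properties of Chow groups and of the cycle class map, together with the Chow ring of $\B GL_m$. No cohomology operation is applied to an algebraic cycle. In fact the shape of the formula \eqref{eq:y} plays no role in part (2), which we deduce from the following statement.

\begin{theorem}\label{thm:even}
Let $p\leq n$ be a prime, and put
\[d=\frac{n(n-1)\cdots(n-p+1)}{p}.\]
If $y\in H^*_{PGL_n}$ is a class of even degree in $\operatorname{Im}\chi^*$, then $dy$ is algebraic.
\end{theorem}

\begin{remark}\label{rem:scope}
If $p\mid n$ and $p^2\nmid n$, then $d$ is prime to $p$, so \emph{every} $p$-torsion class of even degree in $\operatorname{Im}\chi^*$ is algebraic. For odd $p$ this is false when $p^2\mid n$ (Remark \ref{rem:sharp}). Our argument does not recover the extension of Theorem \ref{thm:main} to that case given in \cite{GuD}.
\end{remark}

The idea is to work on the projective variety $Q=(\mathbb{P}^{n-1})^p/C_p$, where the cyclic group $C_p$ rotates the factors. Away from the diagonal, $y$ is pulled back from a group of monomial matrices whose even cohomology is algebraic. The diagonal is a copy of $\mathbb{P}^{n-1}$, whose equivariant cohomology is algebraic as well. Finally, $Q$ carries an equivariant zero-cycle of degree $d$, and this lets us push forward to a point.

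Several ingredients are borrowed. The computation for part (1) is Gu's \cite{GuT}, on a subgroup studied in \cite{Vi}. The monomial group is analyzed much more fully in \cite[Sections 6 and 7]{Vi}, and the isomorphism used in Lemma \ref{lem:N} comes from Vezzosi and Vistoli. Lemma \ref{lem:P}(2) is Vezzosi's argument that torsion in $A^*_{PGL_n}$ is killed by $n$, and the use of matrices with distinct eigenvalues also goes back to \cite{Ve}. Totaro \cite{Tot} compares Chow groups and Borel--Moore homology of cyclic products in his study of wreath products. To our knowledge, what is new is the passage from the monomial group to $PGL_n$ through $Q$. We prove all of these ingredients in the form needed.

Section \ref{SecY} contains the proof of part (1) of Theorem \ref{thm:main}. Section \ref{SecEquiv} lists the standard facts that we use and applies them to $\mathbb{P}^{n-1}$. Sections \ref{SecMon} and \ref{SecCyc} treat the monomial group and the variety $Q$. Theorem \ref{thm:even} and part (2) of Theorem \ref{thm:main} are proved in Section \ref{SecRho}.

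\section{Central extensions and the classes $y_{p,k}$}\label{SecY}
A central extension $1\to\C^\times\to\widetilde{G}\to G\to1$ gives a principal fibration $\B\widetilde{G}\to\B G$ with fiber $K(\Z,2)$, classified by a map $\chi_G:\B G\to K(\Z,3)$. This construction is natural: if $f:G'\to G$ is covered by a map of extensions that is the identity on $\C^\times$, then
\begin{equation}\label{eq:natural}
\chi_{G'}\simeq\chi_G\circ\B f.
\end{equation}
For finite $G$, the class of $\chi_G$ in $H^3_G\cong H^2(G;\C^\times)$ is the usual class of the extension, up to sign. It vanishes only if the extension splits.

\begin{proposition}[Part (1) of Theorem \ref{thm:main}]\label{pro:part1}
If $p$ is an odd prime dividing $n$, then $y_{p,k}\neq0$ for all $k\geq0$.
\end{proposition}
\begin{proof}
Let $\omega$ be a primitive $p$th root of unity. Let $\sigma,\tau\in GL_n$ be block diagonal with $n/p$ equal blocks, given respectively by $e_j\mapsto e_{j+1}$ and $e_j\mapsto\omega^je_j$ for $j\in\Z/p$. Since $\sigma^p=\tau^p=1$ and $\tau\sigma=\omega\sigma\tau$, they define a homomorphism from $V=(\Z/p)^2$ to $PGL_n$. The induced central extension of $V$ is not abelian, so it does not split, and $x_1|_V\neq0$.

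We have $H^*(\B V;\Z/p)=\Lambda(a,b)\otimes\Z/p[\xi,\eta]$, where $a,b$ have degree $1$ and mod $p$ Bocksteins $\beta a=\xi$, $\beta b=\eta$. By the K\"unneth formula $H^3_V\cong\Z/p$. This group is generated by $B(ab)$, whose reduction $\xi b-a\eta$ is nonzero. Hence $\bar{x}_1|_V=\lambda(\xi b-a\eta)$ with $\lambda\in(\Z/p)^\times$. The total reduced power is multiplicative, fixes $a$ and $b$, and sends $\xi,\eta$ to $\xi+\xi^p,\eta+\eta^p$. Therefore
\[\scP^{p^j}(\xi^{p^j}b-a\eta^{p^j})=\xi^{p^{j+1}}b-a\eta^{p^{j+1}},\]
and so $\bar{y}_{p,k}|_V=\lambda(\xi^{p^{k+1}}\eta-\xi\eta^{p^{k+1}})\neq0$.
\end{proof}

\section{Equivariant cycles and projective space}\label{SecEquiv}
For a possibly singular $G$-variety $X$, let $A^G_j(X)$ and $H^G_j(X)$ be the equivariant Chow group and the equivariant \emph{Borel--Moore} homology group of Edidin and Graham \cite[Sections 2.2 and 2.8]{EG}. They are the ordinary groups of $(X\times\Omega)/G$, with the degree shifted, where $\Omega$ is an open subset of a representation on which $G$ acts freely and whose complement has large codimension. The index $j$ may be negative. The ring $H^*_G$ acts on $H^G_*(X)$ by cap product, and there is a cycle class map $\cl:A^G_j(X)\to H^G_{2j}(X)$, whose image we again call the algebraic classes.

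We use the following standard properties; see \cite{EG} and \cite[Chapters 1 and 19]{Fu}.
\begin{itemize}
\item[(a)] Proper push-forward and restriction to an invariant open set commute with $\cl$. On homology they are $H^*_G$-linear.
\item[(b)] If $X$ is smooth of dimension $m$, then $A^G_j(X)=A_G^{m-j}(X)$ and $H^G_j(X)=H_G^{2m-j}(X)$, and cap products become cup products. The map $\cl$ is then a ring homomorphism, compatible with pullback in both $X$ and $G$.
\item[(c)] For $Y\subset X$ closed and invariant, there are exact sequences
\begin{gather*}
A^G_j(Y)\to A^G_j(X)\to A^G_j(X\setminus Y)\to0,\\
H^G_{2j}(Y)\to H^G_{2j}(X)\to H^G_{2j}(X\setminus Y).
\end{gather*}
\item[(d)] Pullback along an equivariant vector bundle, or a torsor under one, is an isomorphism on equivariant Chow groups and cohomology.
\item[(e)] For smooth $X$, the map $\cl:A^*_G(X)\to H^*_G(X)$ depends only on the quotient stack $[X/G]$.
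\end{itemize}

From now on $n\geq2$, $G=PGL_n$ and $P=\mathbb{P}^{n-1}$.

\begin{lemma}\label{lem:P}
\begin{enumerate}
\item The map $\cl:A^*_G(P)\to H^*_G(P)$ is an isomorphism of torsion-free rings.
\item If $\alpha\in A^*_G$ and $\cl(\alpha)$ is torsion, then $n\alpha=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $G$ acts transitively on $P$ with stabilizer $\C^{n-1}\rtimes GL_{n-1}$, so $G/GL_{n-1}\to P$ is a torsor under a vector bundle. By (d) and (e), the map in (1) is the cycle class map of $\B GL_{n-1}$. Its source and target are both the polynomial ring $\Z[c_1,\dots,c_{n-1}]$ on the Chern classes \cite{Tot}.

For (2), let $f:P\to\pt$ be the projection. By (1) we have $f^*\alpha=0$. The top Chern class of the tangent bundle $T_P$ has degree $n$, so the projection formula gives $n\alpha=f_*(c_{n-1}(T_P)\cdot f^*\alpha)=0$.
\end{proof}

\section{The group of cyclic monomial matrices}\label{SecMon}
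Let $p$ be a prime, and let $T\subset GL_p$ be the diagonal torus. Put
\[W=T\rtimes C_p\subset GL_p,\qquad N=W/\C^\times\subset PGL_p,\]
where $C_p$ permutes the coordinates cyclically.

\begin{lemma}\label{lem:N}
Every class of even degree in $H^*_N$ is algebraic.
\end{lemma}
\begin{proof}
We first treat $W$. The group $C_p$ permutes the monomials of $H^*_T=\Z[t_1,\dots,t_p]$. It fixes the powers of $t_1\cdots t_p$, and all other orbits are free. Also $H^*_{C_p}=\Z[\xi]/(p\xi)$, where $\xi$ is the first Chern class of a faithful character. Thus the second page of the spectral sequence
\[H^*(C_p;H^*_T)\Longrightarrow H^*_W\]
is additively generated by the elements $\xi^i(t_1\cdots t_p)^j$ and, in the zeroth column, the sums over the free orbits. These have even degree, so the spectral sequence collapses and $H^{\mathrm{odd}}_W=0$. The generators of the first kind are represented by $\xi^ic_p^j$, where $c_p$ is the top Chern class of the representation $\C^p$ of $W$. Those of the second kind are represented by transfers of monomials from $T$, that is, by their push-forwards along $W/T\to\pt$. All these classes are algebraic, and they generate $H^*_W$ additively.

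Now let $S$ be the kernel of the character $W\to\C^\times$ that sends $((z_1,\dots,z_p),s)$ to $z_1\cdots z_p$. The homomorphism
\[W\to W,\qquad((z_1,\dots,z_p),s)\mapsto((z_1/z_2,\,z_2/z_3,\,\dots,\,z_p/z_1),s)\]
has the scalars as its kernel and $S$ as its image, so $N\cong S$. The Gysin sequence of the $\C^\times$-bundle $\B S\to\B W$ contains
\[H^{2i}_W\to H^{2i}_S\to H^{2i-1}_W=0.\]
Hence every class in $H^{2i}_S$ is the restriction of an algebraic class.
\end{proof}

\section{The cyclic product of projective space}\label{SecCyc}
Let $p\leq n$ be a prime, and let $d$ be as in Theorem \ref{thm:even}. The quotient $Q=P^p/C_p$ is a projective $G$-variety. Its points are the $p$-tuples $[\ell_1,\dots,\ell_p]$ of lines in $\C^n$, taken up to rotation. The diagonal embeds $P$ as a closed invariant subvariety of $Q$. Since $p$ is prime, $C_p$ acts freely off the diagonal, so $U=Q\setminus P$ is smooth. Let $\pi:Q\to\pt$ be the projection.

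\begin{lemma}\label{lem:U}
If $y\in\operatorname{Im}\chi^*$ has even degree, then its image in $H^*_G(U)$ is algebraic.
\end{lemma}
\begin{proof}
Let $K=(GL_n\times W)/\C^\times$, with the scalars embedded diagonally. The central extension $GL_n\times W\to K$ projects to both $GL_n\to G$ and $W\to N$, by the identity on $\C^\times$. Write $y=\chi^*(u)$ with $u\in H^{2i}(K(\Z,3);\Z)$. By \eqref{eq:natural}, the classes $y\in H^{2i}_G$ and $\chi_N^*(u)\in H^{2i}_N$ have the same pullback to $H^{2i}_K$. This pullback is algebraic by Lemma \ref{lem:N}.

Let $Z$ be the variety of $n\times p$ matrices whose columns are nonzero and not all proportional. The group $K$ acts on $Z$ by $(g,w)\cdot z=gzw^{-1}$. The kernel of $K\to G$ is $W$, and taking the lines spanned by the columns gives a principal $W$-bundle $Z\to U$, equivariant for $K\to G$. Thus $[Z/K]=[U/G]$. The map $H^*_G\to H^*_G(U)$ therefore factors as
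\[H^*_G\to H^*_K\to H^*_K(Z)=H^*_G(U),\]
and the lemma follows from (b) and (e).
\end{proof}

\begin{lemma}\label{lem:e}
There is a class $e\in A^G_0(Q)$ such that $\pi_*e=d$ in $A^G_0(\pt)=\Z$.
\end{lemma}
\begin{proof}
Let $G$ act by conjugation on the space $M$ of $n\times n$ matrices. Over the open set $M^\circ$ of matrices with $n$ distinct eigenvalues, the eigenlines form an unramified covering of degree $n$. Consider the pairs $(m,[\ell_1,\dots,\ell_p])\in M^\circ\times Q$ in which the $\ell_j$ are distinct eigenlines of $m$. They form a closed invariant subset of $M^\circ\times Q$, which is an unramified covering of $M^\circ$ of degree $d$. Its closure $E\subset M\times Q$ has pure dimension $n^2$, and $[E]$ pushes forward to $d[M]$.

By (d), the class $[E]\in A^G_{n^2}(M\times Q)$ is the pullback of some $e\in A^G_0(Q)$. Flat pullback commutes with proper push-forward, so $\pi_*e=d$.
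\end{proof}

\section{The construction of the classes $\rho_{p,k}$}\label{SecRho}

\begin{proof}[Proof of Theorem \ref{thm:even}]
Let $y$ have degree $2i$, take $e$ as in Lemma \ref{lem:e}, and put
\[h=y\cap\cl(e)\in H^G_{-2i}(Q).\]
By Lemma \ref{lem:U}, the restriction of $h$ to the smooth variety $U$ is a product of two algebraic classes, so it is algebraic. By the first sequence in (c), there is $\gamma\in A^G_{-i}(Q)$ such that $h-\cl(\gamma)$ vanishes on $U$. By the second, $h-\cl(\gamma)$ is pushed forward from $H^G_{-2i}(P)$. Every class in that group is algebraic, by Lemma \ref{lem:P}(1). Hence $h$ is algebraic, and by (a) so is
\[\pi_*h=y\cap\cl(\pi_*e)=dy\in H^G_{-2i}(\pt)=H^{2i}_G.\qedhere\]
\end{proof}

\begin{proof}[Proof of part (2) of Theorem \ref{thm:main}]
Theorem \ref{thm:even} gives $\alpha\in A^{p^{k+1}+1}_G$ with $\cl(\alpha)=dy_{p,k}$, and $n\alpha=0$ by Lemma \ref{lem:P}(2). Since $p\mid n$ and $p^2\nmid n$, both $n/p$ and $d$ are prime to $p$. Choose an integer $c$ with $cd(n/p)\equiv1\pmod p$, and set
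\[\rho_{p,k}=c\,\frac{n}{p}\,\alpha.\]
Then $p\rho_{p,k}=cn\alpha=0$, and $\cl(\rho_{p,k})=y_{p,k}$ because $py_{p,k}=0$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}. We close with the example announced in Remark \ref{rem:scope}.

\begin{remark}\label{rem:sharp}
Let $p$ be odd and $p^2\mid n$. Then the $p$-torsion class
\[y=x_1\cdot B(\scP^1\bar{x}_1\cdot\scP^p\scP^1\bar{x}_1)\in\operatorname{Im}\chi^*\]
has even degree and is not algebraic. To see this, tensor two copies of the $p$-dimensional projective representation of $V$ from Proposition \ref{pro:part1} and repeat the result along the diagonal, obtaining $V\times V\to PGL_n$. Extension classes add under tensor product, so $\bar{x}_1$ pulls back to a nonzero multiple of $s_0$, where
\[s_j=\sum_{l=1}^2(\xi_l^{p^j}b_l-a_l\eta_l^{p^j}).\]
Hence $\bar{y}$ pulls back to a nonzero multiple of $\beta(s_1)s_0s_2-\beta(s_2)s_0s_1$. The elements $s_0,s_1,s_2$ are linearly independent over $R=\Z/p[\xi_1,\eta_1,\xi_2,\eta_2]$, because the $3\times3$ minors of their coefficient matrix are nonzero Moore determinants. So the pullback of $\bar{y}$ is nonzero and of degree two in the exterior generators. Algebraic classes, however, reduce into $R$, since the Chow ring of a finite abelian group is generated by first Chern classes of characters \cite[Section 4]{Vi}.
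\end{remark}

\end{document}
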